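\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\GL{\mathrm{GL}}
\def\Ad{\mathrm{Ad}}
\def\Hom{\mathrm{Hom}}
\def\Diff{\mathrm{Diff}(\C,0)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Non-linear groups of formal diffeomorphisms\\ in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely generated groups of formal diffeomorphisms in one complex variable
are residually finite, their solvable subgroups are metabelian and their
finite subgroups are cyclic. We show that they nevertheless need not be
linear. Three convergent series with rational coefficients generate a finitely
presented group with no faithful matrix representation over any field.

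This group belongs to a family indexed by the finitely generated subgroups
$\Lambda$ of $\C^*$, and we decide linearity for the whole family. The group
attached to $\Lambda$ is linear if and only if every algebraic number in
$\Lambda$ has norm $\pm1$.

We also prove that every finite-dimensional representation of the group of
formal diffeomorphisms tangent to the identity factors through a group of
jets, with no continuity assumption.
\end{abstract}

\section*{Introduction}

Denote by $\Diff$ the group of germs of holomorphic diffeomorphisms of $\C$
which fix the origin. Its finitely generated subgroups are the holonomy groups
of the theory of holomorphic foliations, and they share many properties with
matrix groups. They are residually finite, because the groups of jets are
linear. Their finite subgroups are cyclic, their solvable subgroups are
metabelian, and the centralizer of an element of infinite order is abelian,
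cf.~\cite{IY}. The best known non-solvable examples are free groups
\cite{White,Cohen} and surface groups \cite{CCGS,Brudnyi}, and these are
linear.

This leads to the linearity problem: is every finitely generated subgroup of
$\Diff$ isomorphic to a group of matrices? The properties just listed rule out
the usual obstructions, such as failure of residual finiteness, unbounded
derived length, or a direct product of two free groups.

In this paper we give a negative answer. For $\lambda\in\C^*$ and
$\alpha,\beta\in\C$, consider the convergent series
\begin{align*}
t_\lambda(x)=\frac{x}{\lambda},\qquad
a_\alpha(x)=\frac{x}{1+\alpha x},\qquad
b_\beta(x)=\frac{x}{\sqrt{1+\beta x^2}}.
\end{align*}
Given a finitely generated subgroup $\Lambda$ of $\C^*$, let $\Gamma_\Lambda$
be the group generated by $a_1$, $b_1$ and the $t_\lambda$ with
$\lambda\in\Lambda$. Our main result, proved as
Theorems~\ref{nonlinear} and~\ref{linear}, is the following equivalence:
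\begin{align*}
\Gamma_\Lambda\ \mbox{is linear}\quad\Longleftrightarrow\quad
\mbox{every algebraic number in $\Lambda$ has norm $\pm1$}.
\end{align*}
In particular, the three germs
\begin{align*}
\frac{x}{2},\qquad \frac{x}{1+x},\qquad \frac{x}{\sqrt{1+x^2}}
\end{align*}
generate a non-linear group, and this group is finitely presented. If $2$ is
replaced by the golden ratio, or by a transcendental number, the group becomes
linear.
\bigskip

The groups $\Gamma_\Lambda$ use the linear part of the series in an essential
way. For the formal diffeomorphisms tangent to the identity we use a different
argument, based on the size of conjugacy classes. It shows that the full group
is not linear, and that no dimension $n$ is large enough for all its finitely
generated subgroups. We do not decide whether a single finitely generated group
tangent to the identity can be non-linear.
\bigskip

Two ingredients of the first example are known. The abstract group which occurs
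for $\Lambda=2^{\Z}$ was shown to be non-linear by B.~Wehrfritz in
\cite{WehrfritzProducts}, and was studied further by C.~Dru\c{t}u and M.~Sapir
in \cite{DrutuSapir}. The absence of relations between the $a_\alpha$ and the
$b_\beta$ is a special case of a theorem of S.~D.~Cohen \cite{Cohen}, which
extends work of S.~White \cite{White}. We give short proofs of both facts.
Subgroups of the same type were used by O.~Mathieu in \cite{Mathieu} for
polynomial automorphisms of the plane, following a question of Y.~Cornulier
\cite{Cornulier}. Detecting a reduced word by its leading term in an
indeterminate, as we do in Section~\ref{section-linear}, is a classical method
for amalgamated products, cf.~\cite{WehrfritzProducts,Shalen}.

To our knowledge, the existence of a finitely generated non-linear subgroup of
$\Diff$, the criterion in terms of norms, and Theorem~\ref{jets} have not
appeared before.
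\bigskip

\noindent{\bf Notations.}
A group is {\em linear\/} if it embeds in $\GL_n(F)$ for some integer $n$ and
some field $F$. Series are multiplied by composition, that is,
$\varphi\psi=\varphi\circ\psi$. The {\em norm\/} $N(\lambda)$ of an algebraic
number is the product of its conjugates over $\Q$. For an invertible matrix
$T$ we write $\Ad_T(X)=TXT^{-1}$.

\tableofcontents

\section{Groups generated by dilations and two flows}

In this section we determine the abstract structure of $\Gamma_\Lambda$. We
begin with the part tangent to the identity, and then add the dilations.

\subsection{Free product of two flows}

The series $a_\alpha$ and $b_\beta$ satisfy
\begin{align}
\label{flows}
\frac{1}{a_\alpha(x)}=\frac1x+\alpha
\qquad\mbox{and}\qquad
\frac{1}{b_\beta(x)^2}=\frac1{x^2}+\beta .
\end{align}
Therefore $\alpha\mapsto a_\alpha$ and $\beta\mapsto b_\beta$ are injective
morphisms from the additive group $\C$ to $\Diff$.

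\begin{proposition}[Cohen]
\label{free}
The induced morphism $\C*\C\longrightarrow\Diff$ is injective.
\end{proposition}

\begin{proof}
A non-trivial element of the free product is conjugate either to a non-trivial
element of a factor, or to a word
$b_{\beta_n}a_{\alpha_n}\cdots b_{\beta_1}a_{\alpha_1}$ with $n\geq1$ and all
the $\alpha_i,\beta_i$ non-zero. Only the second case needs a proof.

Set $w_0(x)=x$, $w_i=b_{\beta_i}a_{\alpha_i}w_{i-1}$ and
$z_i=1/w_i(x)\in\C((x))$. By Eq.~(\ref{flows}), we have
\begin{align}
\label{tower}
z_i^2=(z_{i-1}+\alpha_i)^2+\beta_i .
\end{align}
Let $E_i=\C(z_0,\dots,z_i)$. We prove by induction on $n$ that
$[E_n:\C(z_0)]=2^n$. Since each step of the tower has degree at most $2$, this
gives $z_n\notin E_{n-1}$, and in particular $w_n(x)\neq x$. The case $n=0$ is
trivial. Assume that $n\geq1$ and that $[E_{n-1}:\C(z_0)]=2^{n-1}$.

Each $z_i$ is transcendental over $\C$, and $\beta_i\neq0$. Hence
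Eq.~(\ref{tower}) shows that $\C(z_{i-1},z_i)$ has degree $2$ over both
$\C(z_{i-1})$ and $\C(z_i)$. It follows that $E_{n-1}$ has the same degree
$2^{n-1}$ over each of the fields $\C(z_0),\dots,\C(z_{n-1})$. Consequently, in
the reversed tower
\begin{align}
\label{reversed}
\C(z_{n-1})\subset\C(z_{n-1},z_{n-2})\subset\cdots\subset E_{n-1},
\end{align}
every step has degree exactly $2$. The step which adds $z_{i-1}$ is obtained by
adjoining the square root $z_{i-1}+\alpha_i$ of $z_i^2-\beta_i$.

Set $c_n=0$. We choose complex numbers $c_{n-1},\dots,c_0$, in this order, such
that
\begin{align*}
(c_{i-1}+\alpha_i)^2=c_i^2-\beta_i\neq0\qquad\mbox{for $1\leq i\leq n$}.
\end{align*}
We have $c_n^2-\beta_n\neq0$. If $c_i^2-\beta_i=y^2\neq0$, the two candidates
for $c_{i-1}$ are $-\alpha_i\pm y$. Their squares differ by
$4\alpha_iy\neq0$. Thus, when $i\geq2$, at least one of them satisfies
$c_{i-1}^2\neq\beta_{i-1}$, and the choice can be continued.

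We now embed $E_{n-1}$ in a field of Laurent series $\C((s))$. Send $z_{n-1}$
to $c_{n-1}+s$. Suppose that $z_i$, with $1\leq i\leq n-1$, has been sent to a
power series with constant term $c_i$. Then the image of $z_i^2-\beta_i$ is a
unit of $\C[[s]]$, and it has a square root with constant term
$c_{i-1}+\alpha_i$. We send $z_{i-1}+\alpha_i$ to this root. This is allowed
because the corresponding step of (\ref{reversed}) has degree $2$.

Under the resulting embedding, $(z_{n-1}+\alpha_n)^2+\beta_n$ becomes
$2(c_{n-1}+\alpha_n)s+s^2$. This series has order one, so it is not a square.
Therefore $z_n\notin E_{n-1}$, and the induction is complete.
\end{proof}

\subsection{Action of the dilations}

A direct computation gives
\begin{align}
\label{action}
t_\lambda\,a_\alpha\,t_\lambda^{-1}=a_{\lambda\alpha}
\qquad\mbox{and}\qquad
t_\lambda\,b_\beta\,t_\lambda^{-1}=b_{\lambda^2\beta}.
\end{align}
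Let $A$ and $B$ be the additive subgroups of $\C$ generated respectively by the
elements of $\Lambda$ and by their squares. They are subrings of $\C$, and
$B\subset A$.

\begin{corollary}
\label{structure}
The group $\Gamma_\Lambda$ is isomorphic to $(A*B)\rtimes\Lambda$, where
$\lambda$ acts on $A$ by multiplication by $\lambda$, and on $B$ by
multiplication by $\lambda^2$. The normal subgroup $A*B$ consists of the
elements of $\Gamma_\Lambda$ which are tangent to the identity.
\end{corollary}

\begin{proof}
By Eq.~(\ref{action}), the normal closure of $a_1$ and $b_1$ is generated by
the $a_\alpha$ with $\alpha\in A$ and the $b_\beta$ with $\beta\in B$. By
Proposition~\ref{free} it is $A*B$. Its elements are tangent to the identity,
whereas $t_\lambda$ is tangent to the identity only for $\lambda=1$.
\end{proof}

\noindent{\bf Example.}
For $\Lambda=2^{\Z}$ we have $A=B=\Z[1/2]$. The group
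$\langle a,t\mid tat^{-1}=a^m\rangle$ is $\Z[1/m]\rtimes\Z$. Amalgamating the
cases $m=2$ and $m=4$ along $\langle t\rangle$, we obtain the finite
presentation
\begin{align}
\label{presentation}
\Gamma_{2^{\Z}}\cong
\langle\,a,b,t\ \mid\ tat^{-1}=a^2,\ \ tbt^{-1}=b^4\,\rangle .
\end{align}

\section{The norm as an obstruction to linearity}

In this section we first describe the faithful representations of a single flow
extended by a dilation. We then apply the result to the two flows of
$\Gamma_\Lambda$, which are normalized by the same dilations.

\subsection{Weights of a flow}

Let $\mu\in\C^*$ be an algebraic number which is not a root of unity, and let
$C$ be a non-zero additive subgroup of $\C$ with $\mu C=C$. Consider the group
$S=C\rtimes\langle t\rangle$, where $t$ acts by multiplication by $\mu$.

\begin{lemma}
\label{weights}
Let $F$ be an algebraically closed field, and let
$\rho:S\longrightarrow\GL_n(F)$ be a morphism which is injective on $C$. Then
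$F$ has characteristic zero, and there is a non-zero $\gamma\in C$ with the
following properties. The matrix $\rho(\gamma)$ is unipotent, and
$\log\rho(\gamma)$ is a sum of eigenvectors of $\Ad_{\rho(t)}$ whose
eigenvalues are roots of the minimal polynomial of $\mu$.
\end{lemma}

\begin{proof}
The Zariski closure of $\rho(S)$ is solvable. By the Lie--Kolchin theorem, its
identity component is triangular in a suitable basis. Let $k$ be the index of
this component, and choose $\gamma_0\neq0$ in $C$. The matrices $\rho(t^k)$ and
$\rho(k\gamma_0)$ are triangular, so their commutator is unipotent. This
commutator is $\rho(\gamma)$, with $\gamma=k(\mu^k-1)\gamma_0\neq0$. It has
infinite order, so $F$ has characteristic zero.

Set $T=\rho(t)$ and $X=\log\rho(\gamma)$. The matrices $\rho(\mu^j\gamma)$ are
unipotent and commute with each other, and their logarithms are $\Ad_T^j(X)$.
Let $P(u)=\sum_j p_ju^j$ be an irreducible polynomial with integer
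coefficients which vanishes at $\mu$. Then
$\prod_j\rho(\mu^j\gamma)^{p_j}=1$, and taking logarithms gives
$P(\Ad_T)X=0$. Since $P$ has simple roots, the result follows.
\end{proof}

\subsection{Non-linear groups of germs}

\begin{theorem}
\label{nonlinear}
If $\Lambda$ contains an algebraic number $\lambda$ with $N(\lambda)\neq\pm1$,
then $\Gamma_\Lambda$ is not linear.
\end{theorem}

\begin{proof}
Suppose that $\rho:\Gamma_\Lambda\longrightarrow\GL_n(F)$ is faithful. We can
assume that $F$ is algebraically closed. Set $T=\rho(t_\lambda)$. The number
$\lambda$ is not a root of unity, so Lemma~\ref{weights} applies to the pairs
$(A,\lambda)$ and $(B,\lambda^2)$.

Therefore $F$ has characteristic zero, and there are non-zero $\alpha\in A$ and
$\beta\in B$ such that $\rho(a_\alpha)=\exp X$ and $\rho(b_\beta)=\exp Y$, with
$X$ and $Y$ nilpotent. Moreover, if $\lambda_1,\dots,\lambda_d\in F$ are the
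roots of the minimal polynomial of $\lambda$, then $X$ is a sum of eigenvectors
of $\Ad_T$ with eigenvalues among the $\lambda_i$, and $Y$ is a sum of
eigenvectors with eigenvalues among the $\lambda_i^2$.

The map $\Ad_T$ is an algebra automorphism. Hence a non-zero product of $r$ of
these eigenvectors is again an eigenvector, with eigenvalue
\begin{align*}
\nu=\lambda_1^{e_1}\cdots\lambda_d^{e_d},
\qquad\mbox{where $e=e_1+\dots+e_d\geq r$}.
\end{align*}
Let $E=\Q(\lambda_1,\dots,\lambda_d)$. All the $\lambda_i$ have the same norm
from $E$ to $\Q$, and so
\begin{align*}
N_{E/\Q}(\nu)=N(\lambda)^{e\,[E:\Q]/d}.
\end{align*}
Since $|N(\lambda)|\neq1$, the eigenvalue $\nu$ determines $e$. But $\Ad_T$ has
finitely many eigenvalues, so $r$ is bounded.

It follows that all sufficiently long products of $X$ and $Y$ vanish. Then
$\exp X$ and $\exp Y$ generate a nilpotent group. On the other hand, $a_\alpha$
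and $b_\beta$ generate a free group of rank two, by Proposition~\ref{free}.
This contradicts the faithfulness of $\rho$.
\end{proof}

Together with the presentation (\ref{presentation}), this solves the linearity
problem.

\begin{corollary}
The germs $x/2$, $x/(1+x)$ and $x/\sqrt{1+x^2}$ generate a finitely presented
subgroup of $\Diff$ which is not linear over any field.
\end{corollary}

The three series have rational coefficients. The same group is therefore a
group of real-analytic germs, and a group of formal diffeomorphisms over every
field of characteristic zero.

\section{Faithful representations for multipliers of norm $\pm1$}
\label{section-linear}

In this section we prove the converse of Theorem~\ref{nonlinear}. The
hypothesis on norms first produces a multiplicative relation between the
embeddings of the ring $A$ into $\C$. From this relation we then build an
explicit representation.

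\subsection{Balanced families of embeddings}

We call {\em balanced family\/} a non-empty sequence $\sigma_1,\dots,\sigma_r$
of injective ring morphisms $A\longrightarrow\C$, not necessarily distinct,
such that
\begin{align}
\label{balanced}
\sigma_1(\lambda)\cdots\sigma_r(\lambda)=1
\qquad\mbox{for all $\lambda\in\Lambda$}.
\end{align}

\noindent{\bf Example.}
Let $\Lambda$ be generated by one number $\lambda$. If $\lambda$ is
transcendental, the identity and the morphism $\lambda\mapsto\lambda^{-1}$ form
a balanced family. If $\lambda$ is algebraic of norm $\pm1$, we obtain one by
taking each embedding of $\Q(\lambda)$ twice.

\begin{lemma}
\label{family}
If every algebraic number in $\Lambda$ has norm $\pm1$, there exists a balanced
family.
\end{lemma}

\begin{proof}
Let $k$ be the algebraic closure of $\Q$ in the finitely generated field
$\Q(\Lambda)$. It is a number field. Set $R=k[\Lambda]\subset\C$ and
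$\Lambda_0=\Lambda\cap k$. The quotient $\Lambda/\Lambda_0$ is torsion-free.
Hence, inside the algebraic group $M=\Hom(\Lambda,\C^*)$, the characters
trivial on $\Lambda_0$ form a torus $M_0$, with character group
$\Lambda/\Lambda_0$.

Say that a subset of an irreducible complex variety is {\em large\/} if its
complement lies in a countable union of proper closed subsets. Since $\C$ is
uncountable, large sets are not empty. The image of a large set by a dominant
morphism is large, by the theorem on the dimension of fibres.

Fix an embedding $\tau:k\longrightarrow\C$. Since $k$ is algebraically closed
in the fraction field of $R$, the ring $R\otimes_{k,\tau}\C$ is a domain. Thus
the ring morphisms $R\longrightarrow\C$ which extend $\tau$ form an irreducible
variety $V_\tau$. The injective ones form a large subset, because $R$ is
countable and each non-zero element of $R$ defines a non-zero function on
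$V_\tau$.

Restriction to $\Lambda$ gives a morphism $\pi:V_\tau\longrightarrow M$, whose
image lies in one coset of $M_0$. Choose $v\in V_\tau$ and set
$W=\pi(V_\tau)\,\pi(v)^{-1}\subset M_0$. The closures of the product sets
$W^m$ form an increasing sequence of irreducible subvarieties. They are
eventually equal to a closed submonoid of $M_0$, which is a subgroup.

This subgroup is $M_0$ itself. Otherwise some
$\lambda\in\Lambda\setminus\Lambda_0$ would be constant on $V_\tau$, and this
would give $\lambda\otimes1\in1\otimes\C$, that is, $\lambda\in k$. We can
therefore choose $m$ such that, for every $\tau$, the map
\begin{align*}
V_\tau^m\longrightarrow M,\qquad
(v_1,\dots,v_m)\longmapsto\pi(v_1)\cdots\pi(v_m)
\end{align*}
is dominant onto a coset $C_\tau$ of $M_0$.

The products of $m$ restrictions of injective morphisms then form a large
subset $S_\tau$ of $C_\tau$. For any $\chi$ in the coset $C_\tau C_\tau$, the
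sets $S_\tau$ and $\chi S_\tau^{-1}$ are both large in $C_\tau$, so they meet.
Hence $S_\tau S_\tau=C_\tau C_\tau$.

Finally, the coset $\prod_\tau C_\tau C_\tau$ consists of the characters whose
value at each $\lambda\in\Lambda_0$ is $N_{k/\Q}(\lambda)^{2m}=1$. It thus
contains the trivial character, which is consequently a product of
restrictions of injective morphisms $R\longrightarrow\C$. Restricting these
morphisms to $A$ gives the family.
\end{proof}

\subsection{The representation}

\begin{theorem}
\label{linear}
If every algebraic number in $\Lambda$ has norm $\pm1$, then $\Gamma_\Lambda$
is linear over $\C$.
\end{theorem}

\begin{proof}
Let $\sigma_1,\dots,\sigma_r$ be a balanced family, given by
Lemma~\ref{family}. For a subset $I$ of $[r]=\{1,\dots,r\}$, set
$\sigma_I(\alpha)=\prod_{i\in I}\sigma_i(\alpha)$. Call $I$ {\em inner\/} if it
is neither empty nor equal to $[r]$.

Let $s$ be an indeterminate. Consider the vector space $V$ over $\C(s)$ with a
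basis made of two vectors $e_0,e_1$ and of vectors $f_I,g_I$ indexed by the
inner subsets. We extend the notation to all subsets by setting
\begin{align*}
f_\emptyset=g_{[r]}=e_0\qquad\mbox{and}\qquad f_{[r]}=g_\emptyset=e_1 .
\end{align*}
For $\alpha\in A$, $\beta\in B$, $\lambda\in\Lambda$ and any $I\subset[r]$,
define
\begin{align*}
\rho(a_\alpha)f_I&=\sum_{J\cap I=\emptyset}s^{|J|}\,\sigma_J(\alpha)\,f_{I\cup J},
&\rho(t_\lambda)f_I&=\sigma_I(\lambda)\,f_I,\\
\rho(b_\beta)g_I&=\sum_{J\cap I=\emptyset}s^{|J|}\,\sigma_J(\beta)\,g_{I\cup J},
&\rho(t_\lambda)g_I&=\sigma_I(\lambda)^2\,g_I .
\end{align*}
For inner $I$, let moreover $\rho(a_\alpha)$ fix $g_I$, and let
$\rho(b_\beta)$ fix $f_I$. By Eq.~(\ref{balanced}), the two formulas for
$\rho(t_\lambda)$ agree on $e_0$ and $e_1$: both vectors are fixed.

Identify the span of all the $f_I$ with the commutative algebra
$\C(s)[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2)$,
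by $f_I=\prod_{i\in I}\varepsilon_i$. On this space, $\rho(a_\alpha)$ is the
multiplication by $\prod_i\big(1+s\,\sigma_i(\alpha)\,\varepsilon_i\big)$, and
$\rho(t_\lambda)$ is the automorphism
$\varepsilon_i\mapsto\sigma_i(\lambda)\,\varepsilon_i$. The remaining basis
vectors are fixed by $\rho(a_\alpha)$ and are eigenvectors of
$\rho(t_\lambda)$. Therefore
\begin{align*}
\rho(a_\alpha)\rho(a_{\alpha'})=\rho(a_{\alpha+\alpha'})
\qquad\mbox{and}\qquad
\rho(t_\lambda)\rho(a_\alpha)\rho(t_\lambda)^{-1}=\rho(a_{\lambda\alpha}).
\end{align*}
The same argument applies to the $b_\beta$, with $\lambda^2$ in place of
$\lambda$. By Corollary~\ref{structure}, the map $\rho$ extends to a
representation of $\Gamma_\Lambda$.

Let $E_{ij}$ be the matrix which sends $e_j$ to $e_i$ and kills the other basis
vectors. For non-zero $\alpha$ and $\beta$, the matrices $\rho(a_\alpha)$ and
$\rho(b_\beta)$ are polynomials of degree $r$ in $s$, with leading coefficients
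\begin{align*}
\sigma_{[r]}(\alpha)\,E_{10}\qquad\mbox{and}\qquad\sigma_{[r]}(\beta)\,E_{01}.
\end{align*}
The two scalars are non-zero, because the $\sigma_i$ are injective. No
alternating product of $E_{10}$ and $E_{01}$ vanishes. Hence a reduced word of
length $\ell\geq1$ in $A*B$ is sent to a polynomial of degree $\ell r$, which
is not the identity.

Thus $\rho$ is injective on $A*B$. This subgroup is the kernel of the character
$\varphi\mapsto\varphi'(0)$, so the direct sum of $\rho$ and this character is
faithful. To conclude, embed the field $\C(s)$ into $\C$.
\end{proof}

\noindent{\bf Example.}
If $\Lambda$ is generated by a transcendental number, we can take $r=2$, and
$\Gamma_\Lambda$ embeds in $\GL_7(\C)$. The group is also linear for
$\Lambda$ generated by $(3+4i)/5$, which has norm $1$. It is not linear for
$\Lambda$ generated by $1+i$, which has norm $2$.

\section{Formal diffeomorphisms tangent to the identity}

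In this section $K$ is a field of characteristic zero. For $k\geq1$ we denote
by $G_k=x+x^{k+1}K[[x]]$ the group of formal diffeomorphisms which agree with
the identity up to order $k$. We recall that conjugacy classes in $G_1$ contain
whole cosets of the $G_k$, and we deduce that every representation of $G_1$
depends only on a finite jet.

\subsection{Conjugacy classes}

The next lemma is part of the classical formal classification, cf.~\cite{IY}.

\begin{lemma}
\label{classes}
Let $g\in G_p\setminus G_{p+1}$. Then every element of the coset $g\,G_{2p+1}$
is conjugate to $g$ in $G_1$. Moreover, the group $G_p$ is not nilpotent.
\end{lemma}

\begin{proof}
Write $g=x+cx^{p+1}+\cdots$ with $c\neq0$, and let
$\varphi=x+\gamma x^{j+1}+\cdots$ with $j\geq1$. Taylor's formula applied to
$\varphi\circ g-g\circ\varphi$ gives
\begin{align}
\label{conjugation}
\varphi\,g\,\varphi^{-1}=g+(j-p)\,c\,\gamma\ x^{p+j+1}+O(x^{p+j+2}).
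\end{align}
For $j>p$ we can thus give any value to the coefficient of $x^{p+j+1}$, without
changing the previous ones. Doing so for $j=p+1,p+2,\dots$, we transform $g$
into any series which agrees with it modulo $x^{2p+2}$. The successive
conjugators converge coefficientwise, and this proves the first assertion.

Eq.~(\ref{conjugation}) also shows that, for $j>p$, the commutator of $g$ with
an element of $G_j\setminus G_{j+1}$ lies in $G_{p+j}\setminus G_{p+j+1}$.
Iterating, we find non-trivial commutators of every length in $G_p$.
\end{proof}

\subsection{Representations and jets}

\begin{theorem}
\label{jets}
For any field $F$, every group morphism $\rho:G_1\longrightarrow\GL_n(F)$ is
trivial on $G_m$ for some $m$. In particular, $G_1$ is not linear.
\end{theorem}

\begin{proof}
We can assume that $F$ is algebraically closed. The Zariski closures of the
groups $\rho(G_k)$ form a decreasing sequence, so they are equal to a fixed
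group $H$ for all $k\geq p$. Choose $g\in G_p\setminus G_{p+1}$.

By Lemma~\ref{classes}, the characteristic polynomial is constant on
$\rho(g\,G_{2p+1})$. It is therefore constant on the closure of this set, which
is $\rho(g)H=H$. Since $H$ contains the identity, all its elements are
unipotent. By Kolchin's theorem, $H$ is nilpotent.

The group $G_p$ is not nilpotent, so the kernel of $\rho$ contains an element
$h\neq x$, say $h\in G_q\setminus G_{q+1}$. The kernel then contains the
conjugacy class of $h$. By Lemma~\ref{classes} again, it contains
$h\,G_{2q+1}$, and hence $G_{2q+1}$.
\end{proof}

\begin{corollary}
For every $n$, there is a finitely generated subgroup of $x+x^2\Q[[x]]$ which
does not embed in $\GL_n(F)$ for any field $F$.
\end{corollary}

\begin{proof}
Mal'cev's local theorem, cf.~\cite[Ch.~2]{WehrfritzBook}, states that if each
finitely generated subgroup of a group embeds in $\GL_n$ over some field, then
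so does the whole group. For $K=\Q$, this is excluded by Theorem~\ref{jets}.
\end{proof}

\end{document}
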